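\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\code}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calW}{\mathcal W}
\newcommand{\odim}{\dim^{\rm open}}
\newcommand{\cdim}{\dim^{\rm closed}}
\DeclareMathOperator{\Tk}{Tk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title[Undecidability of closed-convexity]{Rigid structures and the undecidability of\\ closed-convexity for neural codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

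\begin{abstract}
Chan, Johnston, Lent, Ruys de Perez, and Shiu gave criteria that prevent a neural code from being closed-convex while allowing it to be open-convex. We ask how far such criteria can be pushed. First, we unify and strengthen their combinatorial tests, and obtain an exact answer when the codeword-containment graph is a cycle. Second, we show that no test can be exact in general: closed-convexity is $\Sigma^1_1$-complete under truth-table reductions, even among open-convex codes. Hence neither closed-convexity nor its failure can always be witnessed by a checkable finite certificate. Third, open-convexity is also undecidable, but it is only $\Sigma^0_2$-complete. Both results hold in unrestricted dimension and in each fixed dimension $d\geq3$, which is the optimal range. Finally, there are open-convex codes and closed-convex codes in $\R^3$ that have no corresponding realization by polytopes in any dimension.
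\end{abstract}

\maketitle

\section{Introduction}

Suppose that an intersection pattern can be drawn with convex open sets. How can one tell whether it can also be drawn with convex closed sets? Intersection patterns are known as \emph{neural codes}, because they record which place cells in the hippocampus fire together, and each such cell responds to a roughly convex region of the environment~\cite{CIVY}. A code is \emph{open-convex} or \emph{closed-convex} according to the kind of convex sets that realize it.

Local obstructions rule out both kinds of convexity at once~\cite{CGIK,what}. Yet neither kind implies the other~\cite{CGIK,GP,LSW}. The first general criteria that rule out closed-convexity alone are due to Chan, Johnston, Lent, Ruys de Perez, and Shiu~\cite{Chan}. Their main criterion says that two \emph{rigid structures}, that is, unions or intersections of sets in a realization that are forced to be convex, cannot meet in a disconnected set. They certify rigidity when certain codewords form a path, deduce a criterion for cycles, and give a separate criterion based on containments among the sets. Rigid structures have since been used to separate embedding dimensions~\cite{Jdim}. Other non-closed-convex codes appear in~\cite{GJMS,Liu}.

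One would like a criterion that is necessary as well as sufficient. It has not been known whether such a criterion exists, for either kind of convexity. Chen, Frick, and Shiu showed that realizability by good covers is undecidable, and asked about convex sets~\cite{CFS}. Kunin, Lienkaemper, and Rosen proved that open-convexity is $\exists\R$-hard~\cite{KLR}. Bukh and Jeffs proved that planar codes can be realized by polygons, so that both problems are decidable in $\R^2$~\cite{BJ}. They left open both decidability and the existence of polytopal realizations in dimensions $d\geq3$.

We begin with a positive result. We give one test (Theorem~\ref{thm:local}) that contains the path, cycle, and containment criteria of~\cite{Chan}. It determines closed-convexity for all codes whose codewords form a cycle of length at least four (Theorem~\ref{thm:cycle}).

Our main result is that no extension of this test can be complete. Closed-convexity is $\Sigma^1_1$-complete, even for codes that are known to be open-convex, and even in $\R^3$ (Theorem~\ref{thm:closed}). Thus every obstruction whose presence can be confirmed by a finite computation misses some code that is open-convex but not closed-convex. The proof uses rigid structures to force projective coordinates on a closed realization. In those coordinates we force a parabola, and we encode a tiling problem by closed subsets of the parabola. The codes are open-convex because rigid structures can bend in an open realization.

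We then show that open-convexity is $\Sigma^0_2$-complete, again already in $\R^3$ (Theorem~\ref{thm:open}). This answers the question of~\cite{CFS} negatively, and it shows that closed-convexity is strictly harder than open-convexity. The same constructions give negative answers to the questions on polytopal realizations in~\cite{BJ,KLR} (Corollary~\ref{cor:polytope}).

The article is organized as follows. Section~\ref{sec:background} collects definitions, known results, and three geometric lemmas. Section~\ref{sec:local} contains the new test. We treat the complexity of closed-convexity in Section~\ref{sec:closed} and that of open-convexity in Section~\ref{sec:open}. Section~\ref{sec:discussion} lists the questions that remain.

\section{Background}\label{sec:background}

Here we review neural codes (Section~\ref{sec:codes}) and decision problems (Section~\ref{sec:decision}), and prepare some projective geometry (Section~\ref{sec:projective}).

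\subsection{Neural codes and convexity}\label{sec:codes}

A \emph{code} on the \emph{neurons} $[n]$ is a set $\code\subseteq2^{[n]}$ with $\emptyset\in\code$. Its elements are \emph{codewords}. Given $U_1,\dots,U_n\subseteq\R^d$, the \emph{pattern} of a point $x$ is $\{i\mid x\in U_i\}$. The sets \emph{realize} $\code$ if $\code$ is the set of all patterns. The least $d$ for which $\code$ has a realization by convex open (respectively, closed) sets is $\odim(\code)$ (respectively, $\cdim(\code)$). The code is \emph{open-convex} or \emph{closed-convex} if the corresponding number is finite. After intersecting with a large ball, we may assume that closed realizations are compact.

Write $U_\sigma=\bigcap_{i\in\sigma}U_i$. By a \emph{relation} we mean a containment
\[
U_\sigma\subseteq\bigcup_{j\in\tau}U_j,\qquad\sigma\neq\emptyset,
\]
where $\tau$ may be empty. It holds in a realization of $\code$ if and only if every codeword \emph{obeys} it, that is, every codeword containing $\sigma$ meets $\tau$. A \emph{system} is a finite list of relations among some unknown subsets of $\R^3$ and some given ones, called \emph{constants}.

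We need two known results.

\begin{theorem}[Tietze~\cite{Tietze}, Nakajima~\cite{Nakajima}]\label{thm:TN}
A closed connected set $X\subseteq\R^d$ is convex if every point of $X$ has a neighborhood whose intersection with $X$ is convex.
\end{theorem}

\begin{theorem}[Cruz \emph{et al.}~{\cite[Theorem 1.3]{CGIK}}]\label{thm:monotone}
An open-convex code remains open-convex when subsets of its codewords are added to it.
\end{theorem}

\subsection{Decision problems}\label{sec:decision}

A problem is $\Sigma^0_2$ if it has the form $\exists m\,\forall n\,R$, where $m,n$ are integers and $R$ is decidable. It is \emph{arithmetical} if it has this form with any finite string of integer quantifiers, and it is $\Sigma^1_1$ if these may be preceded by an existential quantifier over integer sequences.

Throughout, completeness refers to \emph{disjunctive truth-table reductions}: an algorithm turns an instance into a finite list of instances, and the answer is yes exactly when it is yes for some member of the list. A $\Sigma^0_2$-complete problem is undecidable, and a $\Sigma^1_1$-complete problem is not even arithmetical.

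A \emph{tile set} consists of a finite set $S$, an element $s_0\in S$, and subsets $H,V\subseteq S^2$. A \emph{recurrent tiling} is a map $f\colon\mathbb Z_{\geq0}^2\to S$ such that $(f(i,j),f(i+1,j))\in H$ and $(f(i,j),f(i,j+1))\in V$ for all $i,j$, and $f(i,0)=s_0$ for infinitely many $i$.

\begin{theorem}[Harel~\cite{Harel1,Harel2}]\label{thm:Harel}
The existence of a recurrent tiling is $\Sigma^1_1$-complete.
\end{theorem}

A \emph{probabilistic automaton} consists of finitely many rational row-stochastic matrices $A_k$, a rational probability row vector $\mu$, and a $0/1$ column vector $\eta$. For a word $w=k_1\cdots k_r$, put $A_w=A_{k_1}\cdots A_{k_r}$.

\begin{theorem}[Chadha, Sistla, and Viswanathan~\cite{CSV}]\label{thm:CSV}
Given a probabilistic automaton and a rational $\lambda$, deciding whether $\inf_w|\mu A_w\eta-\lambda|>0$ is $\Sigma^0_2$-complete.
\end{theorem}

\subsection{Projective tools}\label{sec:projective}

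Let $\Delta\subseteq\R^3$ be a tetrahedron. A \emph{rescaling} of $\Delta$ multiplies the barycentric coordinates by positive constants and renormalizes. A \emph{projective map} $\Delta\to\R^N$ is a rescaling followed by an affine map. Taking preimages under a projective map preserves relations, convex sets, and polyhedra.

The first lemma is a version of von Staudt's classical construction that stays inside a simplex.

\begin{lemma}\label{lem:staudt}
Let $\Delta$ be a rational triangle or tetrahedron. Start with its vertices and the midpoints of the edges at one vertex. Every rational point of $\Delta$ is reached by a computable finite sequence of steps, each of which adds a point of $\Delta$ lying on two distinct lines spanned by earlier points.
\end{lemma}

\begin{proof}
Represent points by barycentric vectors up to scale. If $a,b,c$ are independent and $a$, $b$, $c$, $a+b$, $a+c$ have been reached, then we reach in turn
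\begin{align*}
a+b+c&\in\langle a+b,c\rangle\cap\langle a+c,b\rangle, & b+c&\in\langle b,c\rangle\cap\langle a,a+b+c\rangle,\\
2a+b+c&\in\langle a+b,a+c\rangle\cap\langle a,a+b+c\rangle, & 2a+b&\in\langle a,b\rangle\cap\langle c,2a+b+c\rangle.
\end{align*}
Call a basis good if its members and their pairwise sums can be reached. The display shows that the standard basis is good, and that a good basis containing $a,b$ stays good when $b$ is replaced by $a+b$. Take a vector with nonnegative integer coordinates. If its coordinates at $a,b$ are $\alpha\geq\beta>0$, then this replacement changes them to $\alpha-\beta$ and $\beta$. After finitely many replacements the vector is a multiple of a basis element.
\end{proof}

For the next two lemmas and their applications, we identify $\R^3$ with the hyperplane $a+b+c+z=1$ in $\R^4$. We call $a+b+c+z$ the \emph{weight} of $(a,b,c,z)$. A vector of positive weight stands for the point on its ray, so convex sets are closed under positive linear combinations. The following lemma factors a linear map into projections toward points.

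\begin{lemma}\label{lem:steps}
Let $\Theta$ be a triangle spanned by rational vectors $u_1,u_2,u_3$ of positive weight. Let $T$ be an injective rational linear map from their span to $\R^4$ that strictly increases the weights of $u_1$ and $u_2$, and either strictly increases the weight of $u_3$ or fixes $u_3$. Then one can compute rational triangles $\Theta=\Theta_0,\dots,\Theta_m=T\Theta$ and a factorization $T=\rho_m\cdots\rho_1$, where
\[
\rho_k(y)=y+\lambda_k(y)\,q_k
\]
maps $\Theta_{k-1}$ onto $\Theta_k$. Here $\lambda_k$ is linear and nonnegative on $\Theta_{k-1}$, and $q_k$ is a rational vector of positive weight outside the planes of $\Theta_{k-1}$ and $\Theta_k$. Moreover, $\lambda_1$ is the $u_1$-coordinate, and if $T$ fixes $u_3$ then so does every $\rho_k$.
\end{lemma}

\begin{proof}
For each $u_i$ that is moved, choose a rational $u_i'$ whose weight is strictly between those of $u_i$ and $Tu_i$. Replace the $u_i$ by the $u_i'$ one at a time, starting with $u_1$. Then replace the $u_i'$ by the $Tu_i$ one at a time. At each step, let $q_k$ be the new vector minus the old one, and let $\lambda_k$ be the coordinate at the old one. We need the three current vectors and the new vector to be independent. Each of these determinants is a nonzero polynomial in the $u_i'$, so a generic choice works.
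\end{proof}

Next we introduce the parabola. Let
\[
\Pi=\{a,b,c\geq0,\ z=0\},\qquad \gamma(x)=(1,x,x^2,0),\qquad o=\gamma(\infty)=(0,0,1,0).
\]
The set $P=\Pi\cap\{ac\geq b^2\}$ is the convex hull of the arc $\gamma([0,\infty])=\Pi\cap\{ac=b^2\}$, and each point of this arc is extreme in $P$. For $\tau(x)=\alpha x+\beta$, with rational $\alpha>0$ and $\beta\geq0$, put
\[
T_\tau(a,b,c,0)=\alpha^{-2}\,(a,\ \beta a+\alpha b,\ \beta^2a+2\alpha\beta b+\alpha^2c,\ 0).
\]
This map sends $\Pi$ into $\Pi$, fixes the vector $o$, sends the point $\gamma(x)$ to the point $\gamma(\tau(x))$, and preserves the sign of $ac-b^2$. The linear forms $\ell_s=s^2a-2sb+c$ satisfy $\ell_{\tau(s)}\circ T_\tau=\ell_s$.

\begin{lemma}\label{lem:parabola}
The set $P$ is the only compact convex set $Y$ with $\gamma(1)\in Y\subseteq\Pi\cap\{\ell_1\geq0\}$ and $T_\tau Y\subseteq Y$ for $\tau(x)=x+1$, $x/2$, and $2x+2$.
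\end{lemma}

\begin{proof}
Clearly $P$ has these properties. Let $Y$ have them, and let $s>0$ be a dyadic rational. Some composite of the three maps sends $1$ to $s$, so $\gamma(s)\in Y$. Hence $P\subseteq Y$. Another composite sends $s$ to $1$: apply $2x+2$ to reach an integer, add ones to reach a power of two, and then halve. So $\ell_s\geq0$ on $Y$. By continuity this holds for all $s\geq0$, which gives $ac\geq b^2$ on $Y$.
\end{proof}

\section{Precluding closed-convexity using local rigidity}\label{sec:local}

In this section, we show that rigidity can be certified one maximal codeword at a time. The \emph{codeword-containment graph} of a set $D$ of codewords joins two members of $D$ when one contains the other. We call $D$ \emph{connected} if this graph is. An \emph{up-set} of $\code$ is a set of nonempty codewords that is closed under passing to larger codewords. Examples are the \emph{trunks} $\Tk(\sigma)=\{c\in\code\mid\sigma\subseteq c\}$, for $\sigma\neq\emptyset$. In a realization, the points with pattern in an up-set $D$ form the set $U(D)=\bigcup_{c\in D}U_c$.

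\begin{definition}\label{def:local}
The \emph{locally rigid} sets of $\code$ form the smallest family of up-sets that contains every $\Tk(i)$, is closed under intersection, and satisfies the following rule. A connected up-set $D$ is locally rigid if, for each maximal codeword $c\in D$, some locally rigid set contains exactly the same subsets of $c$ as $D$ does.
\end{definition}

This family can be computed from the code.

\begin{theorem}[Local criterion for precluding closed-convexity]\label{thm:local}
Let $D\neq\emptyset$ be locally rigid. Then $U(D)$ is convex in every closed-convex realization of $\code$. Consequently, $\code$ is not closed-convex if $D$ is disconnected or, more generally, if the simplicial complex of subsets of $D$ whose union lies in a codeword is not contractible.
\end{theorem}

\begin{proof}
We induct along Definition~\ref{def:local}, where only the last rule needs an argument. The set $U(D)$ is closed, and it is connected because $D$ is. Let $x\in U(D)$, and let $c\in D$ be a maximal codeword containing the pattern of $x$. Since the $U_i$ are closed, all patterns near $x$ are subsets of $c$. So $U(D)$ agrees near $x$ with a convex set $U(D')$, and Theorem~\ref{thm:TN} applies.

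The simplicial complex in the statement is the nerve of the cover of $U(D)$ by the closed convex sets $U_c$. By the nerve theorem it is contractible. It is disconnected whenever $D$ is.
\end{proof}

The next two examples recover the tests in~\cite{Chan}.

\begin{example}[Paths]
Let $\rho\subseteq[n]$. Suppose that the codewords meeting $\rho$ form a path $D$, and that any three consecutive ones share a neuron of $\rho$. Then $D$ is locally rigid. At an interior maximal codeword, use the trunk of the shared neuron. At an end, use the trunk of the adjacent codeword (a one-vertex path is itself a trunk). This is~\cite[Proposition 4.18]{Chan}, with the proviso that the shared neuron lie in $\rho$. The code $\{123,13,23,3,\emptyset\}$, with $\rho=\{1,2\}$, shows that the proviso is needed.
\end{example}

\begin{example}[Containments]
The hypotheses of~\cite[Theorem 5.1]{Chan} are that $U_{ijk}$, $U_{ijm}$, $U_{k\ell m}$ are nonempty, that $U_{ijk\ell}=U_{ijkm}=\emptyset$, and that $U_k\subseteq U_j\cup U_\ell$ and $U_j\subseteq U_i\cup U_k$. We claim that some locally rigid set is then disconnected. We may assume that all trunks are connected, so $D=\Tk(j)\cup\Tk(k)$ is connected. Every codeword $c$ omits one of $i,j,k,\ell$. On subsets of $c$, the set $D$ agrees with $\Tk(k)$ if $c$ omits $i$ or $j$, and with $\Tk(j)$ if $c$ omits $k$ or $\ell$. So $D$ is locally rigid. Next, $\Tk(jm)$ is the disjoint union of $\Tk(ijm)\neq\emptyset$ and $\Tk(jkm)$, so the latter is empty. Hence $D\cap\Tk(m)$ is the disjoint union of the nonempty up-sets $\Tk(jm)$ and $\Tk(km)$.
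\end{example}

Now suppose that the graph of $\code\smallsetminus\{\emptyset\}$ is a cycle of length at least four. It has no triangles, so maximal and minimal codewords alternate. Call a maximal codeword a \emph{corner} if its two neighbors are disjoint. The cycle criterion~\cite[Theorem 4.15]{Chan} precludes closed-convexity when there are no corners. The exact threshold is three.

\begin{theorem}[Cycles]\label{thm:cycle}
Such a code is closed-convex if and only if every nonempty $\Tk(i)$ is connected and there are at least three corners.
\end{theorem}

\begin{proof}
Trunks must be connected by Theorem~\ref{thm:local}. If there are at most two corners, choose maximal codewords $c\neq c'$ that include all corners. Both arcs of the cycle from $c$ to $c'$ are locally rigid, by the argument given for paths. Their intersection $\{c,c'\}$ is disconnected.

Conversely, draw the cycle on the boundary of a convex polygon. Draw maximal codewords as points, with the corners at the vertices, and minimal codewords as the open segments between them. Each nonempty $\Tk(i)$ is an arc with maximal ends and no corner in its interior. It is therefore drawn as a closed segment, which we take as $U_i$.
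\end{proof}

\section{No criterion captures closed-convexity}\label{sec:closed}

This section is devoted to our main result.

\begin{theorem}[Complexity of closed-convexity]\label{thm:closed}
There is an algorithm that turns a tile set into a finite list of open-convex codes with the following properties.
\begin{enumerate}
\item If there is a recurrent tiling, then some listed code has $\cdim\leq3$.
\item If there is none, then no listed code is closed-convex.
\end{enumerate}
Closed-convexity is $\Sigma^1_1$-complete, and so is the property $\cdim(\code)\leq d$ for each fixed $d\geq3$.
\end{theorem}

\begin{corollary}\label{cor:nocriterion}
No recursively enumerable, or even arithmetical, class of non-closed-convex codes contains all codes that are open-convex but not closed-convex. Likewise, no arithmetical class of closed-convex codes contains all codes that are both open-convex and closed-convex.
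\end{corollary}

Indeed, either class would make the recurrent tiling problem arithmetical.

We first show how segments force a half-space (Section~\ref{sec:frame}). We use this to turn systems into open-convex codes (Section~\ref{sec:links}), then turn conditions on subsets of the line into systems (Section~\ref{sec:line}), and finally encode tilings (Section~\ref{sec:tiling}).

\subsection{Forcing half-spaces}\label{sec:frame}

The following lemma is a closed relative of the sunflower lemmas in~\cite{Jsun,LSW}. Its proof is a minimum-distance argument, as in~\cite{Chan,CGIK}.

\begin{lemma}\label{lem:pinch}
Let $s$ be a side of a triangle $\Theta$, and let $a_1,\dots,a_4\in s$ be distinct. Let $L_i\subseteq\Theta$ be compact convex sets with $a_i\in L_i$, and suppose that $L_i\cap L_j=Z$ for all $i\neq j$. If $Z\cap s=\emptyset$, then $Z$ has at most one point.
\end{lemma}

\begin{proof}
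Number the $a_i$ in order along $s$. Let $z\in Z$ be nearest to the line of $s$, and suppose that $z'\in Z\smallsetminus\{z\}$. The triangle $a_1za_4$ meets $Z$ only in $z$. For $i=2,3$, the segment $[a_i,z']\subseteq L_i$ leaves this triangle through $[a_1,z]\subseteq L_1$ or $[a_4,z]\subseteq L_4$. The exit point is in $Z$, so it is $z$. But $[a_2,z']$ and $[a_3,z']$ meet only in $z'$.
\end{proof}

\begin{proposition}\label{prop:frame}
Let $\Delta$ be a rational tetrahedron and $Q\subseteq\intr\Delta$ a rational polytope. Let $\calG$ be a finite family of sets, each cut from $\Delta$ by a rational closed half-space whose boundary meets $\intr\Delta$. One can compute a finite family $\calF$ of rational points and segments in $\Delta$, whose affine spans miss $Q$, with the following property.

Suppose that $h$ assigns a nonempty compact convex set in $\R^N$ to each member of $\calF\cup\calG$, and that $h$ preserves every valid relation with a member of $\calF$ on its left side. Then some projective map $\varphi\colon\Delta\to\R^N$ satisfies $\varphi^{-1}(h(G))=G$ for all $G\in\calG$.
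\end{proposition}

\begin{proof}
The argument applies $h$ to finitely many rational points and segments. They are computable and do not depend on $h$, and we let $\calF$ consist of them.

Let $v_0,\dots,v_3$ be the vertices of $\Delta$. Choose an affine map sending each $v_i$ into $h(v_i)$, and replace all values of $h$ by their preimages in $\Delta$. Call a point $p$ \emph{fixed} if $p\in h(p)$. The $v_i$ are now fixed.

If $p\in[q,r]$, then $h([q,r])$ is the union of the closed sets $h([q,p])$ and $h([p,r])$, whose intersection is $h(p)$. By connectedness,
\begin{equation}\label{eq:cut}
\text{every segment from $h(q)$ to $h(r)$ meets $h(p)$.}
\end{equation}
In particular, if $m_i$ is the midpoint of $[v_0,v_i]$, then $h(m_i)$ meets this edge. It does so away from the endpoints, since $h$ preserves disjointness. After a rescaling, $m_1,m_2,m_3$ are fixed.

Let $\Theta\subseteq\Delta$ be a rational triangle with fixed vertices, and let $p\in\Theta$ be rational. We claim that
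\begin{equation}\label{eq:single}
h(p)\cap\Theta\text{ is a single point }p'.
\end{equation}
The point $p$ lies on a segment from a vertex to the opposite side, so two applications of~\eqref{eq:cut} show that $h(p)$ meets $\Theta$. Choose a side $s$ not containing $p$, and four rational points $a_i\in s$. The sets $h(a_i)$ meet $s$ and are pairwise disjoint. Also, $s\subseteq h(s)$ is disjoint from $h(p)$. So Lemma~\ref{lem:pinch}, applied to the sets $h([p,a_i])\cap\Theta$, proves~\eqref{eq:single}.

By~\eqref{eq:cut}, the map $p\mapsto p'$ preserves collinearity. So, if the midpoints of two sides of $\Theta$ are fixed, Lemma~\ref{lem:staudt} shows that any prescribed rational points of $\Theta$ are fixed. We apply this to the three facets at $v_0$, and then to the fourth facet. Thus any prescribed rational points of $\partial\Delta$ are fixed. This includes the vertices of each $G\in\calG$, and hence $G\subseteq h(G)$.

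For the reverse containment, let $\pi$ be the plane that cuts $G$ from $\Delta$. It crosses the relative interior of some facet. Take a rational plane parallel and close to that facet, so that it misses $Q$ and meets $\Delta$ in a triangle $\Theta$ with vertices strictly on both sides of $\pi$. Choose a rational point $p\in\Theta\cap\pi\cap\intr\Delta$ and a vertex $v$ of $\Theta$ outside $G$. Since the sides of $\Theta$ lie in $\partial\Delta$, the previous paragraph shows that $p$ and $v$ are fixed. If $h(G)$ had a point outside $G$, then by convexity it would contain a neighborhood of $p$. Then $h(p)=h(G)\cap h([p,v])$ would contain an initial piece of $[p,v]$, contradicting~\eqref{eq:single}.

All members of $\calF$ lie in the facets or in these parallel triangles, so their affine spans miss~$Q$.
\end{proof}

\subsection{Replacing segments by rigid structures}\label{sec:links}

We now cut the segments of $\calF$ into chains of short links. The chains are straight in every closed realization, but in an open realization they can turn, as in the pinwheels of~\cite{Chan,CGIK}.

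\begin{proposition}\label{prop:codes}
Consider a system whose constants are rational polytopes with a common point $o$, and let $Q$ be the convex hull of the constants. One can compute a finite list of open-convex codes such that:
\begin{enumerate}
\item[(a)] if the system has a solution in compact convex subsets of $Q$ that all contain $o$, then some listed code has $\cdim\leq3$;
\item[(b)] given any compact convex realization of a listed code, the preimages of some of its sets under a projective map solve the system.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step One: the list.}
Choose a rational tetrahedron $\Delta$ with $Q\subseteq\intr\Delta$. Write each constant as an intersection of rational supporting half-spaces, and let $\calG$ consist of their intersections with $\Delta$. Add to the system the relations that express each constant as an intersection of members of $\calG$. Let $\omega$ be a set of neurons, one for each unknown, each constant, and each member of $\calG$.

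Take $\calF$ from Proposition~\ref{prop:frame}. View its union as a graph $\Gamma$ with straight edges, subdivided so that each member of $\calF$ and each $G\cap\Gamma$ is a subgraph. For a vertex or edge $s$, let $\omega(s)\subseteq\omega$ record the members of $\calG$ that contain $s$. Then $\omega(e)\subseteq\omega(v)$ whenever $v$ is an end of $e$.

Cut each edge into seven equal closed segments, called \emph{links}. Introduce a new neuron for each vertex of $\Gamma$, for each link, and for each \emph{brace}, by which we mean a union of two collinear links with a common endpoint. Let $\code_0$ consist of $\emptyset$, $\omega$, all $\omega(s)$, and the patterns of the points of $\Gamma$ with respect to the vertices, links, braces, and members of $\calG$. We list all codes $\code_0\cup\mathcal D$, with $\mathcal D\subseteq2^\omega$, whose codewords obey the relations of the system.

\textbf{Step Two: closed realizations.}
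For (a), combine the solution with the constants, the members of $\calG$, and the vertices, links, and braces. Since $\Gamma$ misses $Q$, the patterns on $\Gamma$ are those in $\code_0$. All other patterns are subsets of $\omega$, and $o$ has pattern $\omega$. Now move a vertex $s$, or an interior point of an edge $s$, slightly toward $o$. It leaves $\Gamma$, because no edge is collinear with $o$. Its pattern becomes $\omega(s)$, because the sets indexed by $\omega$ are closed, convex, and contain $o$. So the realized code is on the list.

For (b), take a compact convex realization of a listed code. Let $h(F)$ be the set of the corresponding neuron if $F$ is a point of $\calF$ or a member of $\calG$. For a segment $F\in\calF$, let $h(F)$ be the union of the sets $E_1,\dots,E_k$ of its consecutive links. The $E_i$ are nonempty, nonconsecutive ones are disjoint, and each $E_i\cup E_{i+1}$ is convex because it is the set of a brace. So $h(F)$ is convex by Theorem~\ref{thm:TN}. A point lying in some $h(F)$, with $F\in\calF$, has the same pattern as a point of $\Gamma$. Hence $h$ preserves the relations required in Proposition~\ref{prop:frame}. Under the resulting map $\varphi$, the neuron of each constant pulls back to that constant. The preimages for the unknowns therefore solve the system.

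\textbf{Step Three: an open realization.}
Take a coordinate $x_v$ for each vertex and $t_e$ for each edge of $\Gamma$. Let $X$ be the open polyhedron defined by
\[
x_v<1,\qquad x_u+x_v<0\ \ (u\neq v),\qquad t_e+t_f<-2\ \ (e\neq f),\qquad x_v+t_e<-1\ \ (v\notin e).
\]
All sets below are subsets of $X$. At a point of $X$, call $v$ \emph{active} if $x_v\geq0$, and call $e$ \emph{active} if $t_e\geq-1$. At most one vertex and one edge are active, and if there is one of each, then they are incident.

To $i\in\omega$ assign the set on which every $s$ with $i\notin\omega(s)$ is inactive. This set is open and convex. The pattern on $\omega$ is then $\omega(e)$ if an edge $e$ is active, $\omega(v)$ if only a vertex $v$ is active, and $\omega$ if nothing is active.

To a vertex $v$ assign $O_v=\{x_v>0,\text{ no edge is active}\}$. To the links of an edge $e=uv$, in order from $u$ to $v$, assign
\begin{align*}
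L_1&=\{x_u>0,\ t_e<0,\text{ no other edge is active}\}, & L_2&=\{|t_e|<x_u\},\\
L_3&=\{x_u>0,\ t_e>0\}, & L_4&=\{t_e>\max(0,x_u,x_v)\},
\end{align*}
and the sets $L_5,L_6,L_7$ obtained from $L_3,L_2,L_1$ by exchanging $u$ and $v$. These sets are open and convex. To a brace assign the union of the sets of its two links. These unions are convex too. Up to symmetry, those within one edge are
\begin{gather*}
L_1\cup L_2=\{x_u>0,\ t_e<x_u,\text{ no other edge is active}\},\\
L_2\cup L_3=\{x_u>0,\ t_e>-x_u\},\qquad L_3\cup L_4=\{t_e>0,\ t_e>x_v\}.
\end{gather*}
A brace joining two edges $e,f$ at $u$ receives the set on which $x_u>0$, $t_e<0$, $t_f<0$, and no edge other than $e,f$ is active.

A point of $O_v$ lies in exactly the links at $v$, so it has the pattern of $v\in\Gamma$. At any other point of a link of $e$, the edge $e$ is active. That point lies in no link of another edge, and nonconsecutive links of $e$ are disjoint. So it has the pattern of an interior point of $e$. All remaining points have pattern $\emptyset$, $\omega$, or some $\omega(s)$. Thus we have realized a subcode of $\code_0$.

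The sets $O_v$ and $L_k\cap L_{k+1}$ are nonempty, and the pattern $\omega$ occurs, as one sees by making all irrelevant coordinates very negative. Every codeword of a listed code is a subset of one of the corresponding patterns. By Theorem~\ref{thm:monotone}, every listed code is open-convex.
\end{proof}

\subsection{Closed subsets of the parabola}\label{sec:line}

Call $\tau(x)=\alpha x+\beta$ \emph{admissible} if $T_\tau$ strictly increases the weights of $(1,0,0,0)$ and $(0,1,0,0)$. This means that $1+\beta+\beta^2>\alpha^2$ and $1+2\beta>\alpha$. The maps $x+1$, $x+2$, $x/2$, $x/3$, and $2x+2$ are admissible.

A \emph{line system} is a finite list of conditions on unknown subsets of $(0,\infty)$, of the forms
\begin{equation}\label{eq:line}
[x_0,x_1]\subseteq A,\qquad \tau(A)\subseteq A',\qquad A_1\cap\dots\cap A_k\subseteq A_1'\cup\dots\cup A_l'.
\end{equation}
Here $0<x_0\leq x_1$ are rational, $\tau$ is admissible, $k\geq1$, and $l\geq0$.

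\begin{proposition}\label{prop:line}
From a line system one can compute a system whose constants are rational polytopes containing $o$, such that:
\begin{enumerate}
\item[(a)] a solution of the line system in sets that are closed in $\R$ yields a solution as in Proposition~\ref{prop:codes}(a);
\item[(b)] any compact convex solution yields a solution of the line system in relatively closed subsets of $(0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step One: maps.}
Let $\tau$ be admissible, and apply Lemma~\ref{lem:steps} to $\Pi$ and $T_\tau$, with $u_1=(1,0,0,0)$, $u_2=(0,1,0,0)$, and $u_3=o$. Given unknowns $K,L$, take new unknowns $C_1,\dots,C_m$, put $C_{m+1}=L$, and impose
\begin{equation}\label{eq:map}
K\subseteq C_1,\qquad [o,q_k]\subseteq C_k,\qquad C_k\cap\Theta_k\subseteq C_{k+1}\qquad(1\leq k\leq m).
\end{equation}
By convexity, $\rho_k$ maps $C_k\cap\Theta_{k-1}$ into $C_k\cap\Theta_k$. So~\eqref{eq:map} implies $T_\tau(K\cap\Pi)\subseteq L$.

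Conversely, suppose that $o\in K\subseteq\Pi$ and $T_\tau K\subseteq L$. Let $C_k$ be the convex hull of $q_k$ and $\rho_{k-1}\cdots\rho_1K$. Then $C_k\cap\Theta_k=\rho_k\cdots\rho_1K$, so~\eqref{eq:map} holds.

We use this construction, together with the relations $[o,\gamma(1)]\subseteq Y\subseteq\Pi\cap\{\ell_1\geq0\}$, to impose the conditions of Lemma~\ref{lem:parabola} on an unknown $Y$. Then $Y=P$ in every solution. Write $C$ and $q$ for the set $C_1$ and the vector $q_1$ used for $T_{x+1}Y\subseteq Y$. In the solution just described, $C=\conv(P\cup\{q\})$.

\textbf{Step Two: containment along the parabola.}
Fix a rational $\delta>0$ such that $r=q-\delta o$ has positive weight. Given $M$ and $K$, take new unknowns $R,Z$ and impose
\begin{equation}\label{eq:extract}
M\subseteq R,\qquad [o,r]\subseteq R,\qquad R\subseteq C\cup Z,\qquad Z\cap\Pi\subseteq K.
\end{equation}
These relations will say that $M\subseteq K$ along the parabola, and nothing more.

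Suppose that they hold, and that $\gamma(x)\in M$ with $0<x<\infty$. For small $\varepsilon>0$, the vector $y=\gamma(x)-\varepsilon\delta o$ lies in $\Pi\smallsetminus P$, and $y+\varepsilon q=\gamma(x)+\varepsilon r$ lies in $R$. If $y+\varepsilon q$ were in $C$, then $\rho_1(y)=y+q$ would be in $C\cap\Theta_1$. The rest of~\eqref{eq:map} would give $T_{x+1}y\in Y=P$. This is impossible, as $T_{x+1}$ preserves the sign of $ac-b^2$. Hence $\gamma(x)+\varepsilon r\in Z$. Since $Z$ is closed, $\gamma(x)\in Z\cap\Pi\subseteq K$.

Conversely, suppose that $o\in M\subseteq P$, that $M\cap\gamma([0,\infty])\subseteq K$, and that $C=\conv(P\cup\{q\})$. Put
\[
R=\conv(M\cup\{r\}),\qquad Z=\conv\bigl(\cl(R\smallsetminus C)\cup\{o\}\bigr).
\]
A point $y+\varepsilon r$ of $R$, with $y\in M$, lies in $C$ whenever $y-\varepsilon\delta o\in P$. So every point of $M$ with $ac>b^2$ has a neighborhood in $R$ that lies in $C$. Thus $\cl(R\smallsetminus C)$ meets the plane $z=0$ only within $M\cap\gamma([0,\infty])$. As $R$ lies on one side of that plane, $Z\cap\Pi\subseteq K$. So~\eqref{eq:extract} holds.

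\textbf{Step Three: the translation.}
For each unknown $A$ of the line system, take an unknown $K_A$. Translate the first condition in~\eqref{eq:line} as $Y\cap W\subseteq K_A$, with the constant $W=\Pi\cap\{x_0a\leq b\leq x_1a\}$. Translate the second by~\eqref{eq:map} for the pair $(K_A,K_{A'})$. Translate the third as
\[
K_{A_1}\cap\dots\cap K_{A_k}\subseteq M_1\cup\dots\cup M_l,
\]
with new unknowns $M_j$, together with~\eqref{eq:extract} for each pair $(M_j,K_{A_j'})$. If $l=0$, treat the right side as the single set $\emptyset$, with the constant $K_\emptyset=\{o\}$. Part (b) follows by setting $A=\{x\in(0,\infty)\mid\gamma(x)\in K_A\}$.

For (a), put $\widehat A=\gamma(A\cup\{\infty\})$ and $K_A=\conv\widehat A$. These sets are compact, and $K_A$ meets the arc $\gamma([0,\infty])$ exactly in $\widehat A$, because points of the arc are extreme in $P$. Only the $M_j$ remain to be chosen. Let $N_j$ consist of the points of $\bigcap_iK_{A_i}$ for which $\widehat{A_j'}$ is a nearest one among $\widehat{A_1'},\dots,\widehat{A_l'}$. The $N_j$ are compact, contain $o$, and cover $\bigcap_iK_{A_i}$. Put $M_j=\conv N_j$. A point of the arc in $M_j$ is extreme, so it lies in $N_j$. By~\eqref{eq:line} it lies in one of $\widehat{A_1'},\dots,\widehat{A_l'}$, and hence in $\widehat{A_j'}$. So Step Two applies. All sets we have chosen contain $o$ and lie in the convex hull of the constants.
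\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}\label{sec:tiling}

Given a tile set, we store the tile at $(i,j)$ on the interval $[n,n+\frac14]$, where $n=2^i3^j$. Consider the following line system in the unknowns $I,J,N,B$ and $A_s$, for $s\in S$:
\begin{gather}
[1,\tfrac54]\subseteq I,\quad I+1\subseteq I,\qquad \tfrac54\in J,\quad J+1\subseteq J,\qquad 2\in N,\quad 2N+2\subseteq N,\label{eq:t1}\\
I\subseteq\bigcup_sA_s,\qquad A_s\cap A_t=\emptyset\ \text{ for }s\neq t,\label{eq:t2}\\
A_s\cap\tfrac12A_t=\emptyset\ \text{ for }(s,t)\notin H,\qquad A_s\cap\tfrac13A_t=\emptyset\ \text{ for }(s,t)\notin V,\label{eq:t3}\\
J\subseteq B,\qquad A_s\cap\tfrac12B\subseteq B\ \text{ for }s\neq s_0,\qquad B\cap(N+2)=\emptyset.\label{eq:t4}
\end{gather}
A term $\tau(A)$ inside an intersection abbreviates a new unknown that contains $\tau(A)$.

Suppose that there is a solution in relatively closed sets. By~\eqref{eq:t1}, \eqref{eq:t2}, and connectedness, each interval $[n,n+\frac14]$, for an integer $n\geq1$, lies in exactly one $A_s$. Let $f(i,j)$ be this tile for $n=2^i3^j$. By~\eqref{eq:t3}, $f$ respects $H$ and $V$. Suppose that $f(i,0)\neq s_0$ for all $i\geq i_0$, where $i_0\geq2$. For each $k\geq0$ we have $2^{i_0+k}+\frac14\in J\subseteq B$. Halving $k$ times by~\eqref{eq:t4} gives $2^{i_0}+2^{-k-2}\in B$. Since $B$ is closed, $2^{i_0}\in B$. But $N+2$ contains $4,8,16,\dots$, a contradiction. So $f$ is recurrent.

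Conversely, let $f$ be a recurrent tiling. Take the smallest $I,J,N$ satisfying~\eqref{eq:t1}. If $n=2^i3^jm$ with $m$ coprime to $6$, put $[n,n+\frac14]$ into $A_{f(i,j)}$. Doubling or tripling this interval gives a set that meets $I$ only in the interval of $2n$ or $3n$, respectively. So~\eqref{eq:t2} and~\eqref{eq:t3} hold. Let $k_i$ be the least $k\geq0$ with $f(i+k,0)=s_0$, and put
\[
B=I\smallsetminus\bigcup_{i\geq0}\bigl[2^i,\ 2^i+2^{-k_i-2}\bigr).
\]
Then~\eqref{eq:t4} holds, because $k_i=k_{i+1}+1$ whenever $f(i,0)\neq s_0$. All these sets are closed in $\R$. Propositions~\ref{prop:line} and~\ref{prop:codes} now give the required list, and Theorem~\ref{thm:Harel} gives $\Sigma^1_1$-hardness.

It remains to check that the problems are in $\Sigma^1_1$. Specify the dimension, a point for each codeword, and each nonempty $U_i$ as the closed convex hull of a bounded sequence. That the chosen points have the right patterns is arithmetical in these data. A non-codeword $\sigma$ is absent exactly when $U_\sigma\subseteq\bigcup_{j\notin\sigma}U_j$. By compactness, this says that for each rational $\varepsilon>0$ there is a rational $\delta>0$ such that every rational point within $\delta$ of all $U_i$, $i\in\sigma$, is within $\varepsilon$ of some $U_j$, $j\notin\sigma$. This too is arithmetical in the data.\qed

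\section{Open-convexity is undecidable but arithmetical}\label{sec:open}

In this section, we prove the counterpart of Theorem~\ref{thm:closed} for open sets, and then turn to polytopes.

\begin{theorem}[Complexity of open-convexity]\label{thm:open}
Open-convexity is $\Sigma^0_2$-complete, and so is the property $\odim(\code)\leq d$ for each fixed $d\geq3$.
\end{theorem}

\subsection{Forcing open half-spaces}

Points and segments can no longer serve as neurons. We recover a point as the common boundary point of the half-spaces through it.

\begin{proposition}\label{prop:openframe}
Consider a system whose constants are nonempty rational open polyhedra, and let $Q$ be a bounded rational open polyhedron. One can compute a finite list of codes such that:
\begin{enumerate}
\item[(a)] if the system has a solution in convex open sets, then some listed code has $\odim\leq3$;
\item[(b)] given any open-convex realization of a listed code, the preimages in $Q$ of some of its sets under a projective map satisfy the relations at every point of $Q$.
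\end{enumerate}
\end{proposition}

\begin{proof}
Choose a rational tetrahedron $\Delta$ whose interior contains $Q$ and meets every bounding plane of every constant. The argument below applies a map $h$ to finitely many nonempty rational open polyhedra, which are computable and independent of the realization. Let $\calW$ consist of these and the constants. Take a neuron for each unknown and each member of $\calW$. List all codes in which every neuron of $\calW$ occurs, and whose codewords obey both the system and all valid relations among members of $\calW$. Part (a) is immediate, after intersecting all sets with a large open ball.

For (b), let $h(W)\subseteq\R^N$ be the set realizing $W\in\calW$. It suffices to find a projective map under which, within $\intr\Delta$, the set $h(G)$ pulls back to $G$ for each half-space $G$ that defines a constant.

\textbf{Step One: reduction to $N=3$.}
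Suppose that $W$ meets a rational segment $[u,v]$. Take a thin open polyhedron $L\supseteq[u,v]$ and cut it, by a plane through a point of $W$, into disjoint open parts $L_1\ni u$ and $L_2\ni v$ with $L\subseteq L_1\cup W\cup L_2$. By connectedness, every segment from $h(L_1)$ to $h(L_2)$ meets $h(W)$. Induction on the number of vertices gives the following: if $W$ meets a rational simplex, then its vertices have neighborhoods $N_i$ such that $\conv\{y_i\}$ meets $h(W)$ for all choices of $y_i\in h(N_i)$.

Apply this to one tetrahedron that meets all polyhedra used in Steps Two and Three, and intersect the neighborhoods obtained at each vertex. We get an affine map $\R^3\to\R^N$ whose image meets $h(W)$ for all those polyhedra $W$. After taking preimages, $N=3$ and these sets $h(W)$ are still nonempty.

\textbf{Step Two: points.}
For a rational plane $\pi$ with open sides $\pi^\pm$, choose a plane $\pi'$ that separates $h(\pi^+)$ from $h(\pi^-)$. If two or three planes have independent normals, then so do the corresponding primed planes, because all combinations of their sides occur.

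Let $\pi_1,\pi_2,\pi_3$ have independent normals. We claim that
\begin{equation}\label{eq:pinwheel}
\pi_1'\cap\pi_2'\cap\pi_3'\subseteq\cl h(G)\quad\text{for each open half-space $G$ with }\partial G\supseteq\pi_1\cap\pi_2.
\end{equation}
Take six planes through the line $\pi_1\cap\pi_2$. They cut space into open wedges $S_k$, indexed cyclically by $k\in\mathbb Z/12$. Each $h(S_k)$ has points on both sides of $\pi_3'$, so the closed convex set $K_k=\cl(h(S_k)\cap\pi_3')$ is nonempty. If $i<k<j\leq i+5$, then the open wedge spanned by $S_i,\dots,S_j$ is convex. It is covered by $S_k$ and two disjoint open wedges that contain $S_i$ and $S_j$, respectively. So every segment from $h(S_i)$ to $h(S_j)$ meets $h(S_k)$. Taking limits, every segment from $K_i$ to $K_j$ meets $K_k$.

Given $y\in\pi_3'$, let $x_k$ be the point of $K_k$ nearest to $y$, and let $x$ be one of the $x_k$ farthest from $y$. Consider a maximal run of consecutive indices $k$ with $x_k=x$. Suppose that it has at most four indices, and let $i,j$ be the indices on either side. For $k$ in the run, $[x_i,x_j]$ meets $K_k$ in a point no farther from $y$ than $x$, and hence in $x$ itself. So $x$ is interior to $[x_i,x_j]$. It is then strictly closer to $y$ than one of the endpoints, a contradiction.

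The run therefore has at least five indices, so $x$ lies on at least four of the six primed planes. Two such points $x$, arising from different $y$, lie on $\pi_3'$ and on two common primed planes, so they coincide. Taking $y=x$ now shows that $x\in K_k$ for all $k$. Each $G$ in~\eqref{eq:pinwheel} contains some $S_k$, so $x\in\cl h(G)$. The cases $G=\pi_1^\pm,\pi_2^\pm$ give $x\in\pi_1'\cap\pi_2'\cap\pi_3'$, which proves~\eqref{eq:pinwheel}.

For a rational point $p$, let $\pi_1,\pi_2,\pi_3$ be the planes through $p$ parallel to three fixed facets of $\Delta$, and let $p'$ be the common point of $\pi_1',\pi_2',\pi_3'$. Then, for planes $\pi$ and open half-spaces $G$,
\begin{equation}\label{eq:incidence}
p\in\pi\ \Longrightarrow\ p'\in\cl h(\pi^+)\cap\cl h(\pi^-)\subseteq\pi',\qquad\quad p\in G\ \Longrightarrow\ p'\in h(G).
\end{equation}
For the first implication, choose a plane $\pi_4\supseteq\pi_1\cap\pi_2$ with $\pi\supseteq\pi_3\cap\pi_4$. By symmetry assume that $\pi_4\neq\pi_1$. Then~\eqref{eq:pinwheel} gives $p'\in\pi_4'$, and we apply~\eqref{eq:pinwheel} again, to $\pi_3,\pi_4,\pi_1$. The second implication holds because the convex set $h(G)$ meets all eight open orthants cut out by $\pi_1',\pi_2',\pi_3'$.

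\textbf{Step Three: coordinates.}
A line is the intersection of two planes, so $p\mapsto p'$ preserves collinearity. Apply~\eqref{eq:incidence} to the facets of $\Delta$. The vertices of $\Delta$ go to the vertices of a tetrahedron, and midpoints of edges go to interior points of the corresponding edges. So some projective map $\varphi$ onto that tetrahedron satisfies $\varphi(p)=p'$ at the vertices and at the midpoints of the three edges at one vertex. By Lemma~\ref{lem:staudt}, the same holds at any prescribed rational points of $\Delta$.

Let $G$ be a half-space that defines a constant, and prescribe the vertices of $\Delta\cap\cl G$. Then~\eqref{eq:incidence} gives $\varphi(\Delta\cap\cl G)\subseteq\cl h(G)$, and hence $\varphi(G\cap\intr\Delta)\subseteq h(G)$. The same holds for the opposite half-space, whose image under $h$ is disjoint from the open set $h(G)$. Therefore $\varphi^{-1}(h(G))\cap\intr\Delta=G\cap\intr\Delta$.
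\end{proof}

\subsection{Maps and Minkowski averages}

Identify the relative interior $\Pi^\circ$ of $\Pi$ with the open quadrant, by $(1,x,y,0)\mapsto(x,y)$. In these coordinates,
\begin{equation}\label{eq:chart}
T_\tau(x,y)=\bigl(\tau(x),\ \tau(x)^2+\alpha^2(y-x^2)\bigr),\qquad \ell_s(x,y)=(y-x^2)+(x-s)^2.
\end{equation}
A \emph{planar unknown} is the trace $U\cap\Pi^\circ$ of an unknown $U$. When constructing a solution, we extend a convex open subset of $\Pi^\circ$ to a convex open set $U$ that has no other points in the plane $z=0$. We choose $Q$ to contain all the triangles and rational points used below.

\begin{lemma}\label{lem:planar}
The following conditions on planar unknowns can be expressed by systems with auxiliary unknowns:
\begin{enumerate}
\item $K$ contains a given rational point or open triangle, or lies in a given rational open half-plane;
\item $T_\tau K\subseteq L$;
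\item $\sum_i\theta_iK_i\subseteq L$, where $\theta$ is a rational probability vector and the sum is a Minkowski sum.
\end{enumerate}
Precisely, the relations imply the condition if they hold on $Q$. Conversely, they can be satisfied whenever the condition holds, provided that the sets $K$ or $K_i$ in (2) or (3) contain a rational open triangle specified in advance, and that the $K_i$ are bounded.
\end{lemma}

\begin{proof}
For a rational plane $\pi$, the condition $U\cap\pi\subseteq V$ is the relation $U\subseteq V\cup\pi^+\cup\pi^-$. Similarly, $p\in V$ says that a box around $p$ is covered by $V$ and six open half-spaces with $p$ on their boundaries. This gives (1).

For (2), we treat more generally any rational linear bijection $T$ between two rational triangles. Multiplying $T$ by a large constant does not change its action on points, and it makes Lemma~\ref{lem:steps} applicable. Use~\eqref{eq:map} with two changes: replace $\Theta_k$ by its plane, and replace $[o,q_k]$ by the open pyramid with apex $q_k$ over the image of the specified triangle in $\Theta_{k-1}$. Then $q_k\in\cl C_k$. Since $C_k$ is open and convex, $\rho_k$ again maps $C_k\cap\Theta_{k-1}$ into $C_k$. For the converse, let $C_k$ consist of the points represented by the vectors $y+tq_k$, with $y\in\rho_{k-1}\cdots\rho_1K$ and $t\in\R$. This set is open and convex, and its trace on the plane of $\Theta_k$ is $\rho_k\cdots\rho_1K$.

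For (3), by iteration it suffices to express $(1-\theta)K_0+\theta K_1\subseteq L$ with $0<\theta<1$. Work in the chart $a=1$, with coordinates $(x,y,z)$. Vertical translations in this chart come from linear maps of $\R^4$. So the previous paragraphs let us require that a new unknown $V$ contain $K_0\times\{0\}$ and $K_1\times\{1\}$, and that its trace on $\Pi^\circ\times\{\theta\}$ lie in $L\times\{\theta\}$. This implies the condition. For the converse, let $H_0,H_1$ be the support functions of $K_0,K_1$, and let $V$ be given in this chart by the interior of
\[
\{(p,z)\mid \xi\cdot p\leq(1-z)H_0(\xi)+zH_1(\xi)\text{ for all }\xi\in\R^2\}.
\]
As $K_0$ and $K_1$ are bounded and open, the slice of $V$ at height $z\in[0,1]$ is $(1-z)K_0+zK_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:open}}

For hardness, we store the values of an automaton as small displacements from the parabola. The idea of encoding a problem about words in self-similar planar convex sets, related by Minkowski sums, appears in Folkerts's work on mixed volumes~\cite[\S6]{Folkerts}.

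\begin{proof}[Proof of hardness]
In Theorem~\ref{thm:CSV}, put $u=\eta-\lambda\mathbf 1$. Then $(\mu A_w\eta-\lambda)^2=(\mu\otimes\mu)(A_w\otimes A_w)(u\otimes u)$. So it is $\Sigma^0_2$-hard to decide whether $\inf_w\mu A_wu>0$, where $u$ is now an arbitrary rational vector. Add an absorbing state $0$ that cannot be entered from the other states, and replace $\mu$ by $\frac12(1,\mu)$. The question becomes:
\begin{equation}\label{eq:question}
\text{is there a number $u_0<0$ such that $\mu A_wu\geq0$ for all words $w$?}
\end{equation}

Name the letters $2,\dots,m-2$, where $m\geq4$, and put
\[
\tau_k(x)=\frac{x+k}m,\qquad J=\Bigl(\frac1m,\frac2m\Bigr),\qquad x_0=\frac3{2m},\qquad\varepsilon=\frac1{2m^4}.
\]
Scale $u$ so that $|u_i|\leq\varepsilon$ for $i\geq1$. For $w=k_1\cdots k_r$, put $\tau_w=\tau_{k_1}\circ\dots\circ\tau_{k_r}$. The intervals $\tau_w(J)$ are pairwise disjoint. Let $D_i$ be the open triangle with vertices $(x_0,x_0^2+u_i)$, $(\frac1m,2)$, and $(1-\frac1m,2)$. Using Lemma~\ref{lem:planar}, we impose the following conditions on planar unknowns $Y$ and $K_i$:
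\begin{enumerate}
\item[(i)] $Y$ contains the open triangle $\gamma(1)\gamma(2)\gamma(3)$, lies in $\{\ell_1>0\}$, and is mapped into itself by the three maps in Lemma~\ref{lem:parabola};
\item[(ii)] $(x_0,x_0^2)\in K_0$, and $D_i\subseteq K_i$ for $i\geq1$;
\item[(iii)] $T_{\tau_k}\bigl(\sum_j(A_k)_{ij}K_j\bigr)\subseteq K_i$ for all $i$ and $k$;
\item[(iv)] $\sum_i\mu_iK_i\subseteq Y$.
\end{enumerate}

Suppose that these hold. By (i) and Lemma~\ref{lem:parabola}, $\cl Y=P$. Since $K_0$ is open, it contains $(x_0,x_0^2+u_0)$ for some $u_0<0$. By (ii), (iii), and induction on the length $|w|$,
\[
\bigl(\tau_w(x_0),\ \tau_w(x_0)^2+m^{-2|w|}(A_wu)_i\bigr)\in\cl K_i.
\]
Now (iv) gives $\mu A_wu\geq0$. So the answer to~\eqref{eq:question} is yes.

Conversely, suppose that the answer is yes. We may take $u_0\geq-\varepsilon$. Define $g_i\colon\R\to[-\varepsilon,\varepsilon]$ to equal $m^{-2|w|}(A_wu)_i$ on $\tau_w(J)$, and $0$ outside these intervals. Then
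\begin{equation}\label{eq:recursion}
\sum_i\mu_ig_i\geq0,\qquad g_i(\tau_k(s))=m^{-2}\sum_j(A_k)_{ij}\,g_j(s)\quad\text{for }0<s<1.
\end{equation}
Let $Y$ be the relative interior of $P$, and let $K_i$ be the interior of
\[
\bigl\{(x,y)\ \big|\ \tfrac1m\leq x\leq1-\tfrac1m,\ \ y\leq2,\ \ \ell_s(x,y)\geq g_i(s)\text{ for all }s\in\R\bigr\}.
\]
The $K_i$ are convex. Taking $s=x$ shows that $y\geq x^2-\varepsilon>0$ on them, so they are bounded subsets of $\Pi^\circ$. They and their averages contain the rectangle $(\frac1m,1-\frac1m)\times(\frac32,2)$, which supplies the triangle needed in Lemma~\ref{lem:planar}.

Condition (i) is clear. For (ii), we have $\ell_s(x_0,x_0^2+u_i)=u_i+(x_0-s)^2$. This is at least $u_i=g_i(s)$ if $s\in J$, and at least $\varepsilon$ otherwise. So $D_i\subseteq K_i$ for all $i\geq0$, and $(x_0,x_0^2)\in D_0$.

For (iii), let $p\in\sum_j(A_k)_{ij}K_j$ and $(x,y)=T_{\tau_k}(p)$. Then $\ell_s(p)\geq\sum_j(A_k)_{ij}g_j(s)$ for all $s$. By~\eqref{eq:chart}, the point $(x,y)$ satisfies $\frac1m\leq x\leq1-\frac1m$ and $x^2-\varepsilon\leq y\leq2$. If $s\in\tau_k((0,1))$, then $\ell_s(x,y)\geq g_i(s)$ by~\eqref{eq:chart} and~\eqref{eq:recursion}. Otherwise $|x-s|\geq m^{-2}$, so $\ell_s(x,y)\geq-\varepsilon+2\varepsilon\geq g_i(s)$. As the left side of (iii) is open, it lies in $K_i$.

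Finally, by~\eqref{eq:recursion}, every $\ell_s$ is nonnegative on the open set $\sum_i\mu_iK_i$. This gives (iv).

Proposition~\ref{prop:openframe} now yields a list of codes. If the answer to~\eqref{eq:question} is yes, one of them has $\odim\leq3$. Otherwise, none of them is open-convex.
\end{proof}

For membership in $\Sigma^0_2$, we describe an open realization by finitely many discrete choices followed by conditions that survive limits.

\begin{proof}[Proof of membership]
Let $U_1,\dots,U_n\subseteq\R^d$ be an open-convex realization of $\code$. Call a relatively open simplex $E$ \emph{tame} if the $U_i$ that meet $E$ have a common point in the affine span of $E$. We claim that every closed simplex is covered by finitely many tame ones.

Let $F$ be the span of the simplex. Whenever some nonempty sets $U_i\cap F$ have no common point, there are open half-spaces of $F$, each containing one of these sets, that have no common point. (Separate the product of the sets from the diagonal.) Triangulate the simplex compatibly with the boundaries of all these half-spaces. Each top-dimensional open cell lies in every one of the half-spaces that it meets, so it is tame. The other cells are handled by induction on dimension. This proves the claim.

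We may assume that the open standard simplex $B\subseteq\R^d$ contains a point $p_c$ of each pattern $c$. Cover $B$ by tame simplices $E_j$. Let $\sigma_j=\{i\mid U_i\cap E_j\neq\emptyset\}$, and let $y_j$ be a common point of these $U_i$ in the span of $E_j$. Write $U_i=\{f_i<0\}$ with $f_i$ convex and $1$-Lipschitz, using the signed distance to the boundary, or a constant if $U_i$ is empty. For some integer $N$, the following hold:
\begin{enumerate}
\item $|f_i(0)|\leq N$; also $f_i(p_c)\leq-1/N$ for $i\in c$, and $f_i(p_c)\geq0$ for $i\notin c$;
\item $f_i(y_j)\leq-1/N$ for $i\in\sigma_j$, and $f_i\geq0$ on $E_j$ for $i\notin\sigma_j$;
\item if $x\in E_j$ and $f_i(x)\neq0$ for all $i\in\sigma_j$, then $\{i\in\sigma_j\mid f_i(x)<0\}\in\code$.
\end{enumerate}

Conversely, suppose that convex functions $f_i$ satisfy (1)--(3), where the $E_j$ cover $B$, each $y_j$ is in the span of $E_j$, and $p_c\in B$. Then the sets $B\cap\{f_i<0\}$ realize $\code$. Indeed, every codeword occurs by (1). Let $x\in B\cap E_j$ have pattern $\sigma$, so that $\sigma\subseteq\sigma_j$ by (2). For small $t>0$, the point $x+t(x-y_j)$ is in $E_j$. There, $f_i<0$ for $i\in\sigma$ by continuity, and $f_i>0$ for $i\in\sigma_j\smallsetminus\sigma$ by convexity. So $\sigma\in\code$ by (3).

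The real parameters are the $p_c$, the vertices of the $E_j$, and the $y_j$. The requirements on them in the previous paragraph define a semialgebraic set. By quantifier elimination~\cite{BPR}, this set is the union of a computable sequence of compact semialgebraic sets: bound the parameters, and replace each strict inequality $g>0$ by $g\geq1/r$, for $r=1,2,\dots$. Our discrete choices are $d$, $N$, the number and dimensions of the $E_j$, the sets $\sigma_j$, and one of these compact sets.

Fix these choices. Let $\Phi_k$ say that some parameters in the compact set and some convex $1$-Lipschitz $f_i$ satisfy (1)--(3), where each $E_j$ is replaced by its points whose barycentric coordinates are multiples of $1/k!$. Only finitely many values of $f_i$ matter, so $f_i$ may be taken to be the maximum of that many affine functions. Hence $\Phi_k$ is a first-order sentence over the reals, and it is decidable.

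If all $\Phi_k$ hold, then by compactness and the Arzel\`a--Ascoli theorem a subsequence of the witnesses converges. The limit satisfies (1)--(3). Indeed, a violation on $E_j$ consists of strict inequalities, so it would occur at rational barycentric coordinates and persist for large $k$. Thus $\code$ is open-convex if and only if, for some discrete choices, $\Phi_k$ holds for all $k$. This is a $\Sigma^0_2$ condition, with or without a bound on $d$.
\end{proof}

\subsection{Codes with no polytopal realization}

\begin{corollary}\label{cor:polytope}
There is a code with $\cdim\leq3$ that has no realization by closed convex polytopes in any dimension. There is a code with $\odim\leq3$ that has no realization by interiors of convex polytopes in any dimension.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:codes} to the relations that force $Y=P$ in Step One of the proof of Proposition~\ref{prop:line}. Apply Proposition~\ref{prop:openframe} to condition (i) above. In each case some listed code is realizable in $\R^3$. A polytopal realization of that code would pull back to one in which $\cl Y$ is a polygon. This contradicts Lemma~\ref{lem:parabola}.
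\end{proof}

\section{Discussion}\label{sec:discussion}

Chan \emph{et al.} asked why a code can be convex in one sense but not the other, and how to detect this~\cite{Chan}. Theorem~\ref{thm:local} identifies the mechanism behind their tests: for closed connected sets, local convexity implies convexity. Corollary~\ref{cor:nocriterion} shows that no checkable list of such mechanisms is exhaustive. Exact criteria can therefore be expected only for restricted families, such as the cycles of Theorem~\ref{thm:cycle}. Theorems~\ref{thm:closed} and~\ref{thm:open} also show that closed-convexity would remain undecidable even with an oracle for open-convexity.

Several questions remain. Our reductions produce finite lists of codes, and we have not proved completeness under many-one reductions. The codes in Corollary~\ref{cor:polytope} are large, and it would be good to have small explicit examples. Finally, our constructions use degenerate realizations and curved sets. They do not settle whether one can decide the existence of a nondegenerate realization, in the sense of~\cite{Chan,CGIK}, or of a realization by polytopes.

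\begin{thebibliography}{99}

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BJ} B.~Bukh and R.~A.~Jeffs, Planar convex codes are decidable, arXiv:2207.06290.

\bibitem{CSV} R.~Chadha, A.~P.~Sistla, and M.~Viswanathan, Probabilistic automata with isolated cut-points, in \emph{Mathematical Foundations of Computer Science 2013}, Springer, 2013.

\bibitem{Chan} P.~Chan, K.~Johnston, J.~Lent, A.~Ruys de Perez, and A.~Shiu, Nondegenerate neural codes and obstructions to closed-convexity, \emph{SIAM J. Discrete Math.} 37 (2023), 114--145. Results are cited as in arXiv:2011.04565.

\bibitem{CFS} A.~Chen, F.~Frick, and A.~Shiu, Neural codes, decidability, and a new local obstruction to convexity, \emph{SIAM J. Appl. Algebra Geom.} 3 (2019), 44--66.

\bibitem{CGIK} J.~Cruz, C.~Giusti, V.~Itskov, and B.~Kronholm, On open and closed convex codes, \emph{Discrete Comput. Geom.} 61 (2019), 247--270.

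\bibitem{what} C.~Curto, E.~Gross, J.~Jeffries, K.~Morrison, M.~Omar, Z.~Rosen, A.~Shiu, and N.~Youngs, What makes a neural code convex?, \emph{SIAM J. Appl. Algebra Geom.} 1 (2017), 222--238.

\bibitem{CIVY} C.~Curto, V.~Itskov, A.~Veliz-Cuba, and N.~Youngs, The neural ring: an algebraic tool for analyzing the intrinsic structure of neural codes, \emph{Bull. Math. Biol.} 75 (2013), 1571--1611.

\bibitem{Folkerts} C.~Folkerts, The Heine--Shephard problem, arXiv:2612.47584.

\bibitem{GJMS} B.~Gambacini, R.~A.~Jeffs, S.~Macdonald, and A.~Shiu, Non-monotonicity of closed convexity in neural codes, \emph{Vietnam J. Math.} 50 (2022), 359--373.

\bibitem{GP} S.~A.~Goldrup and K.~Phillipson, Classification of open and closed convex codes on five neurons, \emph{Adv. in Appl. Math.} 112 (2020), 101948.

\bibitem{Harel1} D.~Harel, Recurring dominoes: making the highly undecidable highly understandable, \emph{Ann. Discrete Math.} 24 (1985), 51--71.

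\bibitem{Harel2} D.~Harel, Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness, \emph{J. ACM} 33 (1986), 224--248.

\bibitem{Jsun} R.~A.~Jeffs, Sunflowers of convex open sets, \emph{Adv. in Appl. Math.} 111 (2019), 101935.

\bibitem{Jdim} R.~A.~Jeffs, Open, closed, and non-degenerate embedding dimensions of neural codes, \emph{Discrete Comput. Geom.} 71 (2024), 764--786.

\bibitem{KLR} A.~B.~Kunin, C.~Lienkaemper, and Z.~Rosen, Oriented matroids and combinatorial neural codes, \emph{Comb. Theory} 3 (2023), no.~1, Paper 14.

\bibitem{LSW} C.~Lienkaemper, A.~Shiu, and Z.~Woodstock, Obstructions to convexity in neural codes, \emph{Adv. in Appl. Math.} 85 (2017), 31--59.

\bibitem{Liu} W.~Liu, Sharp threshold for non-monotonicity of closed convexity and locally good non-convex neural codes, arXiv:2612.03391.

\bibitem{Nakajima} S.~Nakajima, \"Uber konvexe Kurven und Fl\"achen, \emph{T\^ohoku Math. J.} 29 (1928), 227--230.

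\bibitem{Tietze} H.~Tietze, \"Uber Konvexheit im kleinen und im gro\ss en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen, \emph{Math. Z.} 28 (1928), 697--707.

\end{thebibliography}

\end{document}
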